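\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip,hyperref}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fl}{Fl}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
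\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ctop}{\mathrm{c}_{\mathrm{top}}}

\title{On Chow rings of singular quiver moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belmans and Franzen expressed the point class and the Todd class of a smooth projective fine quiver moduli space in terms of its universal representation. We determine both classes for every quiver, dimension vector and stability parameter, in any characteristic. The moduli space is then usually singular and has no universal representation. Still, for a suitable extension of the cap product, both formulas hold without correction terms as soon as one stable representation exists. For the Todd class this hypothesis is sharp. We also give a presentation of the rational operational Chow ring, and show for acyclic quivers that it is dual to the Chow groups. The results are illustrated on a family of Kronecker moduli.
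\end{abstract}

\tableofcontents

\section{Introduction}

Intersection theory on quiver moduli is well understood when the quiver is acyclic and the dimension vector is coprime for the stability parameter. The moduli space is then smooth and projective, and the Chern classes of a universal representation generate its Chow ring \cite{KW}. Franzen \cite{Fr} found the relations. Belmans--Franzen \cite{BF}, refining an argument of Ellingsrud--Str\o mme \cite{ES93}, found the point class and the Todd class.

Without coprimality the moduli space is in general singular, and the universal representation exists only on the moduli stack. The Chow ring of the stack is known by Franzen--Reineke \cite{FR}. To compute on the moduli space itself one also needs
\begin{itemize}
\item its point class and its Todd class,
\item a description of the groups in which they live.
\end{itemize}
These are the subject of this article.

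\paragraph{Setup}
We work over an algebraically closed field $k$ of any characteristic. Chow groups and Grothendieck groups have rational coefficients. Let $Q$ be a finite quiver, possibly with oriented cycles, and $\theta$ a stability parameter. Let $\Lambda$ be the set of dimension vectors of non-zero $\theta$-semistable representations. For $\ba\in\Lambda$ we write $\pi\colon\cM_\ba\to X_\ba$ for the morphism from the semistable moduli stack to the semistable moduli space, and $\cU=(\cU_i)_{i\in Q_0}$ for the universal representation on $\cM_\ba$. We call $\ba$ \emph{stable} if it is the dimension vector of at least one stable representation.

Fix $\bd\in\Lambda$, and put $\cM=\cM_\bd$, $X=X_\bd$ and $\bd!=\prod_id_i!$. We write $\CH_\bullet(X)$ for the Chow groups, $\CH^\bullet(X)$ for the operational Chow ring, and $\td_X\in\CH_\bullet(X)$ for the Baum--Fulton--MacPherson Todd class \cite[Chapters 17 and 18]{Fu}.

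The Chern classes of the $\cU_i$ need not descend to $X$, so we must say how they give cycles on $X$. A generic choice $\eps$ of parabolic weights, which we call a \emph{weighting}, defines a smooth fine moduli space $Y_\eps$ of semistable representations with a complete flag at every vertex, and a projective morphism $p\colon Y_\eps\to X$; see Section~\ref{ss:flags}. Let $\cT$ be the bundle on $Y_\eps$ induced by the tangent bundle of the variety of flags. For $\alpha\in\CH^\bullet(\cM)$ we set
\begin{equation}\label{eq:cap}
\alpha\cap_\eps[X]:=\frac{1}{\bd!}\,p_*\bigl(\alpha\cdot\ctop(\cT)\cap[Y_\eps]\bigr)\in\CH_\bullet(X).
\end{equation}
Over the stable locus, $p$ is a bundle of flag varieties with Euler characteristic $\bd!$. So in the setting of \cite{BF} this is the usual cap product, and the next two theorems specialise to the two main theorems of that paper. Products indexed by $i\to j$ run over the arrows of $Q$.

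\begin{alphatheorem}\label{thm:point}
Assume that $\bd$ is stable, and let $x_0\in X$ correspond to a stable representation $N$.
\begin{enumerate}
\item The fibre $\pi^{-1}(x_0)$ is the scheme-theoretic degeneracy locus where the morphism $\sigma_{\cU,N}$ from \eqref{eq:sigma} is not injective. The same holds for $\sigma_{N,\cU}$.
\item Its class $\mathrm{P}_\bd$ is the component of degree $\dim X$ of each of
\[
\frac{\prod_{i\to j}\mathrm{c}(\cU_i^\vee)^{d_j}}{\prod_{i\in Q_0}\mathrm{c}(\cU_i^\vee)^{d_i}}
\qquad\text{and}\qquad
\frac{\prod_{i\to j}\mathrm{c}(\cU_j)^{d_i}}{\prod_{i\in Q_0}\mathrm{c}(\cU_i)^{d_i}}.
\]
It is pulled back from $\CH^{\dim X}(X)$, and $\mathrm{P}_\bd\cap_\eps[X]=[\pt_X]$ for every weighting $\eps$.
\end{enumerate}
\end{alphatheorem}

This is the easier half. In Section~\ref{ss:point} we obtain it by running the argument of \cite{BF} on the stack.

Our main result says that the strictly semistable locus contributes no correction to the Todd class either. Put
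\[
\Td_\bd:=\prod_{i\to j}\td(\cU_i^\vee\otimes\cU_j)\prod_{i\in Q_0}\td(\cU_i^\vee\otimes\cU_i)^{-1}.
\]

\begin{alphatheorem}\label{thm:todd}
The identity
\begin{equation}\label{eq:todd}
\td_X=\Td_\bd\cap_\eps[X]
\end{equation}
holds in $\CH_\bullet(X)$ for every weighting $\eps$ if and only if $\bd$ is stable.
\end{alphatheorem}

We deduce this in Section~\ref{ss:todd} from an identity in the Grothendieck group of $X$. When $\bd$ is not stable, the two classes are given by Propositions~\ref{prop:point-general} and~\ref{prop:todd-general}. Thus every non-empty moduli space of semistable representations is covered.

The third theorem describes where these identities take place. Let $\xi_{i,1},\dots,\xi_{i,d_i}$ be the Chern roots of $\cU_i$. Consider a decomposition $\bd=\ba+\bb$ with $\ba\in\Lambda\cup\{0\}$ and $\bb\in\Lambda$, where $\cM_0$ is a point. When pulling back along the direct sum $\cM_\ba\times\cM_\bb\to\cM$, we assign the roots $\xi_{i,l}$ with $l>a_i$ to the second factor. We call $\alpha\in\CH^\bullet(\cM)$ \emph{balanced} if, for all such decompositions,
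\begin{equation}\label{eq:balanced}
\sum_{i\in Q_0}\sum_{l>a_i}\frac{\partial\alpha}{\partial\xi_{i,l}}=0\quad\text{in }\CH^\bullet(\cM_\ba\times\cM_\bb).
\end{equation}

\begin{alphatheorem}\label{thm:chow}
Let $\bd\in\Lambda$ be arbitrary.
\begin{enumerate}
\item The pullback $\pi^*$ identifies $\CH^\bullet(X)$ with the subring of balanced classes in $\CH^\bullet(\cM)$.
\item If $Q$ is acyclic, then the degree pairing $\CH^j(X)\times\CH_j(X)\to\QQ$ is a perfect pairing of finite-dimensional vector spaces for every $j$.
\end{enumerate}
\end{alphatheorem}

This is proved in Section~\ref{ss:presentation}. Together with \cite{FR}, it reduces the computation of $\CH_\bullet(X)$ for acyclic $Q$ to linear algebra with polynomials. The Todd class is then an explicit functional on balanced classes, given by an integral over a toric variety (Proposition~\ref{prop:toric}).

Edidin--Satriano \cite{EdS} proved that $\pi^*$ is injective for good moduli spaces of smooth properly stable stacks. They conjectured a description of the image in terms of cycles, which is of a different nature from ours and which we do not address. The duality is analogous to the one for spherical varieties in \cite{FMSS}.

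\paragraph{On flags and localisation}
The space $Y_\eps$ is a shift desingularisation, as used by Meinrenken--Sjamaar \cite{MS} to compute Riemann--Roch numbers of singular quotients. That method integrates the Todd class $\Td_\bd\cdot\td(\cT)$ of $Y_\eps$, rather than the class in \eqref{eq:todd}. The insertion of a top Chern class in \eqref{eq:cap} follows Martin \cite{Ma} and Joyce \cite{Jo}. Related constructions compute intersection cohomology pairings on moduli of bundles on curves \cite{JKKW,BK,FT}.

Our main tool is non-abelian localisation \cite{Te,TW,HL}, organised by the K-Hall algebra of Karpov--Moreira \cite{KM}. They work with Euler characteristics over $\mathbb{C}$. We need classes of sheaves on $X$ in any characteristic, so we prove the required version. The new step is Proposition~\ref{prop:vanishing}, which shows that all unstable strata contribute zero, including those for which the usual weight inequality fails.

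\paragraph{On Kronecker quiver moduli}
In Section~\ref{s:kronecker} we work out dimension vector $(2,2)$ for the $m$-Kronecker quiver. Here $\Td_\bd$ does not descend to $X$. For $m=3$ and $m=4$ we compare the outcome of Theorem~\ref{thm:todd} with the classical descriptions of $X$.

\section{Quiver moduli and their Chow groups}

Our conventions are those of \cite{BF}; for background see \cite{Ki,Re}. For representations $M$ and $N$, the map
\begin{equation}\label{eq:sigma}
\sigma_{M,N}\colon\bigoplus_{i\in Q_0}\Hom(M_i,N_i)\to\bigoplus_{a\colon i\to j}\Hom(M_i,N_j),\qquad(f_i)_i\mapsto(f_jM_a-N_af_i)_a
\end{equation}
has kernel $\Hom(M,N)$ and cokernel $\Ext^1(M,N)$. The difference of their dimensions is given by the Euler form $\langle-,-\rangle$.

A representation $M$ is semistable if $\theta(M)=0$ and $\theta(M')\le0$ for all subrepresentations $M'$. We call such an $M'$ \emph{admissible} if $\theta(M')=0$; then $M'$ and $M/M'$ are semistable. Semistable representations form an abelian category, closed under extensions, whose simple objects are the stable representations. Jordan--H\"older factors refer to this category.

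Let $R_\ba$ be the affine space of representations of dimension vector $\ba$ and $G_\ba=\prod_i\mathrm{GL}_{a_i}$, so that $\cM_\ba=[R_\ba^{\mathrm{sst}}/G_\ba]$. A \emph{family} on a scheme $T$ is a morphism $M\colon T\to\cM_\ba$, that is, a representation in vector bundles with semistable fibres. The ring $\CH^\bullet(\cM_\ba)$ is generated by the Chern classes of the $\cU_i$, and it coincides with the operational Chow ring of the stack \cite{EG}. We write $\alpha(M)$ for the pullback of a class $\alpha$ to $T$.

\begin{proposition}\label{prop:basic}
Let $\ba,\bb\in\Lambda$.
\begin{enumerate}
\item The variety $X_\ba$ is projective over the affine quotient of $R_\ba$, which is a point if $Q$ is acyclic. Its geometric points classify semistable representations up to Jordan--H\"older factors. If $\ba$ is stable, then the stable locus is smooth and dense of dimension $1-\langle\ba,\ba\rangle$, and $\pi$ is a $\Gm$-gerbe over it.
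\item The direct sum $\oplus\colon X_\ba\times X_\bb\to X_{\ba+\bb}$ is finite.
\item We have $\mathrm{R}\pi_*\cO_{\cM_\ba}=\cO_{X_\ba}$.
\item All closed points of $X_\ba$ are rationally equivalent.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) see \cite{Ki,Re}. The morphism in (2) has finite fibres by (1). The corresponding morphism of affine quotients is a morphism of cones which sends only the vertex to the vertex, so it is finite. Hence $\oplus$ is proper, and thus finite.

For (3), cover $X_\ba$ by the affine open sets defined by semi-invariants $f$. The module $k[R_\ba]_f$ is a direct limit of twists of $k[R_\ba]$ by characters. These twists have good filtrations \cite{Do}, and therefore no higher $G_\ba$-cohomology \cite[II.4]{Ja}.

Finally, two points of $R_\ba^{\mathrm{sst}}$ lie on a line in $R_\ba$. Their images in $X_\ba$ are thus equal or lie on a rational curve, which gives (4).
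\end{proof}

We will use the following facts from \cite[\S3]{Sc}. Let $\ba=\be^1+\dots+\be^r$. The \emph{incidence variety} parametrises points of $R_\ba$ together with an increasing filtration by subrepresentations whose subquotients have dimension vectors $\be^1,\dots,\be^r$. It is smooth and irreducible of dimension $\dim R_\ba+\sum_{s<t}\langle\be^s,\be^t\rangle$, and it is projective over $R_\ba$. For $r=2$, the differential of the projection at $M'\subset M$ has cokernel $\Ext^1(M',M/M')$.

\begin{lemma}\label{lem:generic}
For $\ba\in\Lambda$ there are stable vectors $\be^1,\dots,\be^r$ with sum $\ba$ whose incidence variety surjects onto $R_\ba$.
\end{lemma}

\begin{proof}
There are finitely many sequences of stable vectors with sum $\ba$. The images of their incidence varieties are closed, and they cover the dense subset $R_\ba^{\mathrm{sst}}$ of the irreducible variety $R_\ba$.
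\end{proof}

\subsection{Flagged and framed representations}\label{ss:flags}

Put $I_\ba=\{(i,l)\mid i\in Q_0,\ 1\le l\le a_i\}$. A subset $S\subset I_\ba$ has a dimension vector $\ba(S)$, which counts its elements over each vertex.

\begin{definition}
A \emph{weighting} for $\ba$ is a function $\eps\colon I_\ba\to\QQ$ with $\eps_{i,1}>\dots>\eps_{i,a_i}$ for all $i$, such that the averages $\mu(S)$ of $\eps$ over the non-empty subsets $S\subset I_\ba$ are pairwise distinct.
\end{definition}

The restriction of $\eps$ to $S$ is a weighting for $\ba(S)$. Let $\Fl_\ba$ be the variety of tuples $F$ of complete flags $0=F_{i,0}\subset\dots\subset F_{i,a_i}=k^{a_i}$, and put $W_\ba=R_\ba^{\mathrm{sst}}\times\Fl_\ba$. For $(M,F)\in W_\ba$ and $M'\subset M$ define
\[
S(M')=\{(i,l)\mid M'_i\cap F_{i,l}\ne M'_i\cap F_{i,l-1}\}.
\]
With $\eta_{i,l}=\eps_{i,l}-\eps_{i,l+1}$ and $\eps_{i,a_i+1}=0$ we have
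\begin{equation}\label{eq:degree}
\eps(M'):=\sum_{(i,l)\in S(M')}\eps_{i,l}=\sum_{i,l}\eta_{i,l}\dim(M_i'\cap F_{i,l}).
\end{equation}
We call $(M,F)$ \emph{$\eps$-stable} if $\mu(S(M'))<\mu(I_\ba)$ for all admissible $M'\ne0,M$.

This is an instance of King stability. Shift $\eps$ so that it has sum zero. Attach to each vertex a leg $(i,1)\to\dots\to(i,a_i)=i$, with dimension $l$ at $(i,l)$, and use the parameter $c\theta+\eta$ with $c\gg0$. Since $\eta_{i,l}>0$ for $l<a_i$, semistability forces the maps along the legs to be injective. By \eqref{eq:degree}, semistability and stability then both amount to $\eps$-stability. The new dimension vector is indivisible, and the legs do not change the affine quotient.

It follows that $G_\ba/\Gm$ acts freely on the $\eps$-stable locus of $W_\ba$. The quotient is a smooth fine moduli space $Y_\eps$, possibly empty, with a projective morphism $p\colon Y_\eps\to X_\ba$. Let $\cT$ be the descent of the tangent bundle of $\Fl_\ba$. As in \cite[Lemma 4.2]{BF}, the quotient description gives
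\begin{equation}\label{eq:tangent}
[\mathrm{T}_{Y_\eps}]=[\cO]+[\cT]+\sum_{i\to j}[\cU_i^\vee\otimes\cU_j]-\sum_i[\cU_i^\vee\otimes\cU_i].
\end{equation}
In \eqref{eq:cap} we evaluate $\alpha$ on a universal family on $Y_\eps$. All classes to which we apply \eqref{eq:cap} are invariant under twisting by line bundles, so the choice of this family does not matter.

If $M$ is stable, then every flag on it is $\eps$-stable. So for stable $\bd$ we have $1\cap_\eps[X]=[X]$, and the projection formula gives
\begin{equation}\label{eq:projection}
\pi^*\beta\cap_\eps[X]=\beta\cap[X]\qquad\text{for }\beta\in\CH^\bullet(X).
\end{equation}

We also need the smooth models of Engel--Reineke \cite{ER}. Let $Z_{\ba,n}$ parametrise semistable representations $M$ with linear maps $k^n\to M_i$ for $i\in Q_0$, such that no proper admissible subrepresentation contains all their images. It is a smooth fine moduli space for a framed quiver, and it is projective over $X_\ba$. It is open in the total space of $\bigoplus_i\cU_i^{\oplus n}$, and it contains the locus where all maps $k^n\to M_i$ are surjective. Hence, for fixed $j$ and $n\gg0$, it surjects onto $X_\ba$ and
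\begin{equation}\label{eq:approximation}
\CH^j(\cM_\ba)\cong\CH^j(Z_{\ba,n}).
\end{equation}
If $Q$ is acyclic, then $Z_{\ba,n}$ is projective and the class of its diagonal is a sum of exterior products \cite{KW}. Its Chow groups are therefore finite-dimensional, and the intersection pairing on them is perfect. The same holds for products of these spaces and projective spaces.

\subsection{Tautological presentation for the operational Chow ring}\label{ss:presentation}

Let $\cU'$ and $\cU''$ be the two universal representations on $\cM_\ba\times\cM_\bb\times\mathrm{B}\Gm$. Let $\mathcal{L}$ be the universal line bundle, and $z=\mathrm{c}_1(\mathcal{L})$. Twisting $\cU''$ by $\mathcal{L}$ acts on the Chow ring as $\exp(z\partial)$, where $\partial$ is the derivation in \eqref{eq:balanced}. So \eqref{eq:balanced} is equivalent to
\begin{equation}\label{eq:twist}
\alpha(\cU'\oplus(\cU''\otimes\mathcal{L}))=\alpha(\cU'\oplus\cU'')\quad\text{in }\CH^\bullet(\cM_\ba\times\cM_\bb)[z].
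\end{equation}
The case $\ba=0$ says that $\alpha$ is invariant under twisting. The next lemma connects two families by elementary modifications, in the spirit of Langton \cite{La}.

\begin{lemma}\label{lem:modification}
Let $\alpha$ be balanced. If two families $M$ and $N$ on a variety $T$ induce the same morphism $T\to X$, then $\alpha(M)\cap[T]=\alpha(N)\cap[T]$.
\end{lemma}

\begin{proof}
By the projection formula we may replace $T$ by an alteration at any time.

\emph{Step 1: reduction to a common generic fibre.}
The geometric generic fibres of $M$ and $N$ have the same Jordan--H\"older factors. After an alteration, Jordan--H\"older filtrations of both, and an isomorphism of their associated graded objects, are defined over $k(T)$. After a further modification the filtrations extend to filtrations by subbundles. These are admissible in every fibre, so the subquotients are again families. Passing to the associated graded families does not change Chern classes. We may thus assume that $M$ and $N$ are lattices in the same representation over $k(T)$.

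\emph{Step 2: a chain of modifications.}
Put $n=\sum_id_i$, and consider the block diagonal matrix which expresses local bases of the $N_i$ in local bases of the $M_i$. Blow up the fractional ideals generated by its minors of each size. Over a local ring, an invertible fractional ideal is generated by one of any given set of generators. Hence Gaussian elimination applies, and it stays within the blocks. We obtain Cartier divisors $D_1\le\dots\le D_n$ on $T$ such that locally
\[
M=\bigoplus_s\cO\,m_s,\qquad N=\bigoplus_s\cO(-D_s)\,m_s,
\]
with each $m_s$ in some $M_i$. The divisors are globally defined, because the $s\times s$ minors generate $\cO(-D_1-\dots-D_s)$. By \cite[Theorem 4.1]{dJ} we may assume that $T$ is smooth and quasi-projective, and that the $D_s$ are supported on a strict normal crossings divisor.

Refine $D_1\le\dots\le D_n$ to a chain in which each step adds one smooth prime divisor. For $D$ in this chain,
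\[
M^D:=N+M(-D)=\bigoplus_s\cO(-\min(D,D_s))\,m_s
\]
is a representation in vector bundles. The first of these is $M(-D_1)$, and the last is $N$.

Consider one step, from $D$ to $D+E$. The quotient $C=M^D/M^{D+E}$ is locally free on $E$, and we have exact sequences
\begin{equation}\label{eq:elementary}
0\to K\to M^D|_E\to C\to0,\qquad 0\to C(-E)\to M^{D+E}|_E\to K\to0.
\end{equation}
Assume inductively that $M^D$ has semistable fibres, so that $\theta(K)\le0$. Since $M(-D-E)\subset M^D(-E)$, the representation $K$ is a quotient of $N|_E$, and so $\theta(K)\ge0$. Thus $K$ and $C$ have semistable fibres, and so does $M^{D+E}$.

\emph{Step 3: the change in $\alpha$.}
For any polynomial $\beta$ in the Chern classes, define the polynomial $\nabla\beta$ by
\[
\beta(\cU'\oplus\cU'')-\beta(\cU'\oplus(\cU''\otimes\mathcal{L}^{-1}))=z\cdot\nabla\beta(\cU',\cU'',\mathcal{L}).
\]
Let $\iota\colon E\to T$ be the inclusion. We claim that
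\begin{equation}\label{eq:difference}
\beta(M^D)-\beta(M^{D+E})=\iota_*\nabla\beta(K,C,\cO_E(E)).
\end{equation}
For the components of $\ch(\cU_i)$ this is Grothendieck--Riemann--Roch for $\iota_*C_i$. If it holds for $\beta_1$ and $\beta_2$, then it holds for $\beta_1\beta_2$. This follows from the projection formula, the sequences \eqref{eq:elementary}, and the rule
\[
\nabla(\beta_1\beta_2)=\nabla\beta_1\cdot\beta_2(\cU'\oplus\cU'')+\beta_1(\cU'\oplus(\cU''\otimes\mathcal{L}^{-1}))\cdot\nabla\beta_2.
\]
So \eqref{eq:difference} holds in general.

As $z$ is not a zero divisor, \eqref{eq:twist} shows that $\nabla\alpha$ vanishes in $\CH^\bullet(\cM_\ba\times\cM_\bb)[z]$. Hence $\alpha$ is constant along the chain, and $\alpha(N)=\alpha(M(-D_1))=\alpha(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chow}]
Fix $j$, and let $h\colon Z=Z_{\bd,n}\to X$ be the smooth model for $n\gg0$. Kimura \cite[Theorems 1.8 and 2.3]{Kim} shows that, with rational coefficients, any proper surjection $Z\to X$ gives an exact sequence of operational Chow groups
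\[
0\to\CH^j(X)\to\CH^j(Z)\xrightarrow{\mathrm{pr}_1^*-\mathrm{pr}_2^*}\CH^j(Z\times_XZ).
\]
By \eqref{eq:approximation} we may identify the first map with $\pi^*$, which is therefore injective. Classes in its image satisfy \eqref{eq:twist}, since the two families there induce the same morphism to $X$. Conversely, let $\alpha$ be balanced. Lemma~\ref{lem:modification}, applied to all varieties mapping to $Z\times_XZ$, gives $\mathrm{pr}_1^*\alpha=\mathrm{pr}_2^*\alpha$. This proves (1).

Now let $Q$ be acyclic. The map $h_*$ is surjective and $h^*$ is injective, so both spaces in (2) are finite-dimensional. If $\beta\in\CH^j(X)$ pairs to zero with all cycles, then $h^*\beta$ is numerically trivial, and so $\beta=0$. It remains to represent a given functional $\varphi\colon\CH_j(X)\to\QQ$ by a balanced class.

By duality on $Z$ and \eqref{eq:approximation}, a unique $\alpha\in\CH^j(\cM)$ represents $\varphi\circ h_*$. It does not depend on $n$, because extending framings by zero gives a morphism $Z_{\bd,n}\to Z_{\bd,n+1}$ over $\cM$. We claim that
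\begin{equation}\label{eq:functional}
\int_T\alpha(M)\cap w=\varphi(g_*w)
\end{equation}
for every family $M$ on a projective variety $T$, with induced morphism $g\colon T\to X$, and every $w\in\CH_j(T)$. Indeed, let $H$ be ample on $T$. For $s\gg0$ the bundles $M_i\otimes H^s$ are globally generated, so the family $M\otimes H^s$ lifts to some $Z_{\bd,n}$ and satisfies \eqref{eq:functional}. The left-hand side is polynomial in $s$, and $g$ does not depend on $s$. The claim follows by setting $s=0$.

Take $T=Z_{\ba,n}\times Z_{\bb,n}\times\PP^n$, omitting the first factor if $\ba=0$, and take $\mathcal{L}=\cO_{\PP^n}(1)$. By \eqref{eq:functional} the two sides of \eqref{eq:twist} are numerically equivalent on $T$, hence equal on $T$. For $n\gg0$ we have $\CH^j(T)=\CH^j(\cM_\ba\times\cM_\bb\times\mathrm{B}\Gm)$, so $\alpha$ is balanced. It represents $\varphi$ because $h_*$ is surjective.
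\end{proof}

\section{Localisation over the moduli space}

In this section we compute $[\cO_X]$ in the Grothendieck group $\mathrm{G}_0(X)$ of coherent sheaves. Sections~\ref{ss:hall} and~\ref{ss:recursion} adapt the formalism of \cite{KM} to flagged representations and to values in $\mathrm{G}_0$. Section~\ref{ss:vanishing} shows that the correction terms vanish.

\subsection{The K-Hall product}\label{ss:hall}

Let $K_\ba$ be the representation ring of $G_\ba$, tensored with $\QQ$. We grade it by the weight of the scalars, so that $\cU_i$ has degree $1$. Write $\lambda_{-1}E=\sum_m(-1)^m\bigwedge^mE$ and $\Sym E=\sum_m\Sym^mE$, and extend $\det$ and $\Sym$ multiplicatively to virtual representations.

For $\ba^1,\dots,\ba^r\in\Lambda$, let $\cU^s$ denote the universal representation on the $s$th factor, and put
\[
E_{st}=\sum_{i\to j}(\cU_i^s)^\vee\otimes\cU_j^t-\sum_i(\cU_i^s)^\vee\otimes\cU_i^t\in K_{\ba^1}\otimes\dots\otimes K_{\ba^r}.
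\]
This class has rank $-\langle\ba^s,\ba^t\rangle$. For $s\ne t$ it has degree $-1$ in the $s$th factor and $1$ in the $t$th factor. The series
\begin{equation}\label{eq:gamma}
\Gamma_{\ba^1,\dots,\ba^r}=\prod_{s<t}(-1)^{\langle\ba^s,\ba^t\rangle}\det(E_{st})\,\Sym(E_{st}+E_{ts}^\vee)
\end{equation}
has finitely many terms in each multidegree. We write $[-]_0$ for the part of multidegree zero.

Let $\mathcal{H}_\ba$ be the space of linear maps $K_\ba\to\mathrm{G}_0(X_\ba)$ which vanish in non-zero degrees. For $\varphi_s\in\mathcal{H}_{\ba^s}$ and $V\in K_{\ba^1+\dots+\ba^r}$ define
\begin{equation}\label{eq:product}
(\varphi_1*\dots*\varphi_r)(V)=\oplus_*(\varphi_1\boxtimes\dots\boxtimes\varphi_r)\bigl([V\cdot\Gamma_{\ba^1,\dots,\ba^r}]_0\bigr),
\end{equation}
where $V$ is restricted to $\prod_sG_{\ba^s}$. The classes $E_{st}$ are biadditive in the representations. Hence $\Gamma_{\ba^1+\ba^2,\ba^3}\Gamma_{\ba^1,\ba^2}$ and $\Gamma_{\ba^1,\ba^2+\ba^3}\Gamma_{\ba^2,\ba^3}$ both restrict to $\Gamma_{\ba^1,\ba^2,\ba^3}$. So the case $r=2$ makes $\mathcal{H}=\bigoplus_{\ba\in\Lambda}\mathcal{H}_\ba$ an associative algebra without unit, and \eqref{eq:product} is its $r$-fold product.

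\begin{lemma}\label{lem:weight}
If $\langle\ba,\bb\rangle<0$, then $(\varphi*\psi)(1)=0$ for all $\varphi\in\mathcal{H}_\ba$ and $\psi\in\mathcal{H}_\bb$.
\end{lemma}

\begin{proof}
All terms of $\Gamma_{\ba,\bb}$ have bidegree $(-m,m)$ with $m\ge-\langle\ba,\bb\rangle>0$.
\end{proof}

A class $V\in K_\ba$ of degree zero descends to $Y_\eps$. So a weighting $\eps$ for $\ba$ defines an element $y_\eps\in\mathcal{H}_\ba$ by
\[
y_\eps(V)=[\mathrm{R}p_*(V\otimes\lambda_{-1}\cT^\vee)].
\]
We abbreviate $y_{\eps|_S}$ to $y_S$.

\subsection{The Harder--Narasimhan recursion}\label{ss:recursion}

A \emph{type} for $(\ba,\eps)$ is an ordered partition $I_\ba=S_1\sqcup\dots\sqcup S_r$ with all $\ba(S_s)\in\Lambda$ and $\mu(S_1)>\dots>\mu(S_r)$.

\begin{proposition}\label{prop:recursion}
For every finite-dimensional representation $V$ of $G_\ba$, the complex $\mathrm{R}\pi_*V$ has bounded coherent cohomology. The resulting element $\delta_\ba\colon V\mapsto[\mathrm{R}\pi_*V]$ of $\mathcal{H}_\ba$ satisfies
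\begin{equation}\label{eq:recursion}
\ba!\,\delta_\ba=y_\eps+\sum_{\substack{\text{types }(S_1,\dots,S_r)\\ r\ge2}}y_{S_1}*\dots*y_{S_r}
\end{equation}
for every weighting $\eps$.
\end{proposition}

\begin{proof}
Write $W=W_\ba$, $G=G_\ba$ and $\mathfrak{g}=\operatorname{Lie}G$, and let $q\colon[W/G]\to X_\ba$ be the natural morphism.

\emph{Step 1: the strata.}
By \eqref{eq:degree}, the function $\eps(M')$ is supermodular on the lattice of admissible subrepresentations of $M$. So the usual Harder--Narasimhan formalism applies to $(M,F)$. The upper hull of the points $(\dim M',\eps(M'))$ is a concave polygon, and each of its vertices is attained by a unique subrepresentation. These form the unique admissible filtration $0=M^0\subset\dots\subset M^r=M$ whose subquotients, with the induced flags and weightings, are stable of decreasing slopes. The sets $S_s=S(M^s)\setminus S(M^{s-1})$ form a type. The polygon determines the type, because $\mu$ is injective.

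Fix a type and put $\ba^s=\ba(S_s)$. Decompose the underlying $Q_0$-graded vector space as $\bigoplus_sU^s$, with $U^s$ of dimension vector $\ba^s$. Let $\gamma$ be the cocharacter acting on $U^s$ with weight $s$; weights will refer to $\gamma$. Let $P=L\ltimes P_u$ be the stabiliser of the filtration $U^1\subset U^1\oplus U^2\subset\cdots$. Then $L=\prod_sG_{\ba^s}$ and $\operatorname{Lie}P_u=\mathfrak{g}^{<0}$.

Let $C\subset W$ be the locus where this filtration is the Harder--Narasimhan filtration and has the given type. The flags in the prescribed position relative to the filtration form a $P$-orbit in $\Fl_\ba$, which is an affine bundle over $\prod_s\Fl_{\ba^s}$. So taking associated graded objects is an affine bundle $\rho\colon C\to C_0$, where $C_0$ is the product of the $\eps|_{S_s}$-stable loci in $W_{\ba^s}$. We identify $C_0$ with the $\gamma$-fixed locus of $C$. Then $\gamma$ contracts $C$ onto $C_0$, and $\mathrm{T}_C=\mathrm{T}_W^{\le0}$ along $C_0$.

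The morphism $G\times^PC\to W$ is injective, by uniqueness of the filtration. It is also unramified. It suffices to check this along $C_0$, where the kernel of the differential consists of the flag-preserving homomorphisms from the $s$th summand to the $t$th summand for $s<t$. These vanish, because the summands are stable and $\mu(S_s)>\mu(S_t)$.

Moreover, $G\times^P\overline{C}\to W$ is proper. By semicontinuity in \eqref{eq:degree}, the polygon of a point of $\overline{C}$ lies on or above the given one, and equality forces the point to lie in $C$. Order the types by a total order which refines the order on polygons. Then the image $\Sigma$ of $G\times^PC$ is closed in the open complement of the higher strata, and $\Sigma\cong G\times^PC$ is smooth.

\emph{Step 2: the contribution of a stratum.}
Let $\mathcal{E}$ be an equivariant vector bundle on $W$. Then $\mathrm{R}q_*\mathcal{E}$ is a successive extension of the pushforwards of the local cohomology complexes $\mathrm{R}\Gamma_\Sigma\mathcal{E}$. Let $\mathcal{N}$ be the normal bundle of $\Sigma$, and $c$ its rank. The complex $\mathrm{R}\Gamma_\Sigma\mathcal{E}$ is a sheaf placed in degree $c$. It has an exhaustive increasing filtration with graded pieces
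\[
\mathcal{E}_m=\mathcal{E}|_\Sigma\otimes\det\mathcal{N}\otimes(\Sym^m\mathcal{N}^\vee)^\vee,\qquad m\ge0.
\]
Along $C_0$ the bundle $\mathcal{N}=\mathrm{T}_W^{>0}/\mathfrak{g}^{>0}$ has positive weights.

The restriction of $q$ to the stratum factors as
\[
[\Sigma/G]=[C/P]\longrightarrow[C_0/L]\longrightarrow\prod_sY_{\eps|_{S_s}}\xrightarrow{\ \oplus\circ\prod p\ }X_\ba.
\]
The second arrow is a $\Gm^r$-gerbe, so its pushforward takes the part of multidegree zero. The pushforward of $\mathcal{E}_m$ along the first arrow is the $P_u$-cohomology of $\rho_*(\mathcal{E}_m|_C)$. It is computed by the normalised Hochschild complex, whose $n$th term is $\rho_*(\mathcal{E}_m|_C)\otimes\mathfrak{m}^{\otimes n}$ for the augmentation ideal $\mathfrak{m}\subset k[P_u]$.

Both $\mathfrak{m}$ and the ideal of $C_0$ in $\rho_*\cO_C$ have positive weights, with weight spaces of finite rank. Hence the weight zero part of this complex is a bounded complex of coherent sheaves, and it vanishes for $m\gg0$. The third arrow is proper, so $\mathrm{R}q_*\mathcal{E}$ has bounded coherent cohomology.

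To find the class of the contribution, filter by the powers of these two ideals, and use the identity $\sum_n(-1)^n[\mathfrak{m}]^n=[k[P_u]]^{-1}$. Put $\mathbb{T}=\mathrm{T}_W|_{C_0}-\mathfrak{g}$. We find that the stratum contributes the pushforward from $\prod_sY_{\eps|_{S_s}}$ of
\begin{equation}\label{eq:stratum}
\Bigl[\mathcal{E}|_{C_0}\cdot(-1)^c\det(\mathbb{T}^{>0})\,\Sym\bigl(\mathbb{T}^{>0}+(\mathbb{T}^{<0})^\vee\bigr)\Bigr]_0.
\end{equation}
The factor multiplying $\mathcal{E}|_{C_0}$ is the inverse of $\lambda_{-1}((\mathbb{T}^{\ne0})^\vee)$ in the ring of series whose weights are bounded below.

\emph{Step 3: cancelling the flag directions.}
Apply this to the alternating sum $\mathcal{E}=V\otimes\lambda_{-1}\mathrm{T}_{\Fl_\ba}^\vee$, for $V$ of degree zero. We have $\mathbb{T}=\sum_{s,t}E_{st}+\mathrm{T}_{\Fl_\ba}$. The part of $\mathrm{T}_{\Fl_\ba}$ of non-zero weight cancels in \eqref{eq:stratum}, and its part of weight zero is the tangent bundle of $\prod_s\Fl_{\ba^s}$. The $E_{st}$ with $s\ne t$ give \eqref{eq:gamma}. So the stratum contributes $(y_{S_1}*\dots*y_{S_r})(V)$.

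On the other hand, $\Fl_\ba$ is an iterated projective bundle. Therefore $\mathrm{H}^m(\Fl_\ba,\Omega^n)=0$ for $m\ne n$, and $\bigoplus_n\mathrm{H}^n(\Fl_\ba,\Omega^n)$ is a trivial representation of dimension $\ba!$. Thus $\mathrm{R}\pi_*V=\mathrm{R}q_*V$ has bounded coherent cohomology, and $[\mathrm{R}q_*\mathcal{E}]=\ba!\,[\mathrm{R}\pi_*V]$. For $V$ of non-zero degree all these pushforwards vanish.
\end{proof}

\subsection{Vanishing of the correction terms}\label{ss:vanishing}

We want to evaluate \eqref{eq:recursion} at $1$ and apply Lemma~\ref{lem:weight}. However, a stable vector can have decompositions $\ba+\bb$ in $\Lambda$ with $\langle\ba,\bb\rangle\ge0$. For instance, take four arrows $1\to2$, four arrows $2\to3$, one arrow $3\to1$, and $\theta=0$. Then $(1,4,1)$ is stable, and $\langle(0,2,1),(1,2,0)\rangle=3$. We will rewrite the products so that their first factor is of the following kind.

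\begin{definition}
A vector $\ba\in\Lambda$ is \emph{elementary} if it is stable, or if it is a sum of pairwise proportional stable vectors and satisfies $\langle\ba,\ba\rangle\ge0$.
\end{definition}

\begin{lemma}\label{lem:negative}
Let $\bd=\ba+\bb$ with $\ba,\bb\in\Lambda$. If $\bd$ is stable and $\ba$ is elementary, then $\langle\ba,\bb\rangle<0$.
\end{lemma}

\begin{proof}
First let $\ba$ be stable, so that $\langle\ba,\ba\rangle\le1$. There are no non-zero homomorphisms between stable representations of dimension vectors $\ba$ and $\bd$, so $\langle\ba,\bd\rangle\le0$. This settles the case $\langle\ba,\ba\rangle=1$.

If $\langle\ba,\ba\rangle\le0$, then there are infinitely many isomorphism classes of stable representations of dimension vector $\ba$. Fix a semistable $N$ of dimension vector $\bb$, and choose a stable $E$ of dimension vector $\ba$ which is not a Jordan--H\"older factor of $N$. Then $\Hom(E,N)=0$. Suppose that $\langle\ba,\bb\rangle\ge0$. Then $\Ext^1(E,N)=0$, so the incidence variety for $(\ba,\bb)$ is smooth over $R_\bd$ at the point $E\subset E\oplus N$. Being proper, it surjects onto $R_\bd$. This contradicts the stability of $\bd$.

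If $\ba$ is not stable, let $\be$ be one of its proportional stable summands. Then $\ba=c\be$ with $c>1$, and we have $\langle\be,\be\rangle\ge0$ and $\bd-\be\in\Lambda$. By the first case,
\[
\langle\ba,\bb\rangle=c\langle\be,\bd-\be\rangle-c(c-1)\langle\be,\be\rangle<0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:empty}
If $\ba\in\Lambda$ is not elementary, then $Y_\eps$ is empty for some weighting $\eps$.
\end{lemma}

\begin{proof}
Choose $\be^1,\dots,\be^r$ as in Lemma~\ref{lem:generic}. Then $r\ge2$. The incidence variety for $(\be^1,\ba-\be^1)$ surjects onto $R_\ba$, so $\langle\be^1,\ba-\be^1\rangle\ge0$ by comparing dimensions. If all $\be^s$ were proportional to $\ba$, this would give $\langle\ba,\ba\rangle\ge0$, and $\ba$ would be elementary.

Hence some partial sum $\be=\be^1+\dots+\be^s$ is not proportional to $\ba$. Choose $\kappa\in\QQ^{Q_0}$ with $\sum_i\kappa_ia_i=0$ and $\sum_i\kappa_ie_i>0$, and a weighting with each $\eps_{i,l}$ close to $\kappa_i$. Every semistable representation has an admissible subrepresentation of dimension vector $\be$, and this subrepresentation violates $\eps$-stability for every flag.
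\end{proof}

\begin{proposition}\label{prop:vanishing}
Let $\bd$ be stable and let $\eps$ be a weighting. Then $(y_{S_1}*\dots*y_{S_r})(1)=0$ for every type with $r\ge2$. Consequently
\[
\bd!\,[\cO_X]=[\mathrm{R}p_*\lambda_{-1}\cT^\vee]\quad\text{in }\mathrm{G}_0(X).
\]
\end{proposition}

\begin{proof}
Let $\mathcal{J}\subset\mathcal{H}$ be the smallest right ideal containing $\mathcal{H}_\ba$ for all elementary $\ba$. We claim that $y_\zeta\in\mathcal{J}$ for every $\ba\in\Lambda$ and every weighting $\zeta$ for $\ba$. We argue by induction on $\sum_ia_i$.

The claim is clear if $\ba$ is elementary. Otherwise Lemma~\ref{lem:empty} gives a weighting $\zeta'$ with $y_{\zeta'}=0$. The left-hand side of \eqref{eq:recursion} does not depend on the weighting. Subtracting the identities for $\zeta$ and $\zeta'$ therefore expresses $y_\zeta$ as a linear combination of products with at least two factors. The first factor of each product lies in $\mathcal{J}$ by induction, which proves the claim.

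For $r\ge2$, the product $y_{S_1}*\dots*y_{S_r}$ is thus a sum of terms $\varphi*\psi$ with $\varphi\in\mathcal{H}_\ba$ and $\psi\in\mathcal{H}_\bb$, where $\ba+\bb=\bd$ and $\ba$ is elementary. These vanish at $1$ by Lemmas~\ref{lem:negative} and~\ref{lem:weight}. The last assertion follows from \eqref{eq:recursion}, because $\delta_\bd(1)=[\cO_X]$ by Proposition~\ref{prop:basic}(3).
\end{proof}

\begin{remark}
By \eqref{eq:recursion} the elements $\delta_\ba$ also lie in $\mathcal{J}$. So for stable $\bd$, the component in $\mathcal{H}_\bd$ of $\log(1+\sum_\ba\delta_\ba)$ takes the value $[\cO_X]$ at $1$. This statement involves no weighting. The logarithm is the analogue over $X$ of the generalised K-theoretic invariant of \cite{KM}.
\end{remark}

\section{Identities in the Chow groups}

We now prove Theorems~\ref{thm:point} and~\ref{thm:todd}, along with their counterparts for dimension vectors which are not stable.

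\subsection{The point class}\label{ss:point}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
We follow \cite[Proposition 4.1]{BF}. Let $D\subset\cM$ be the degeneracy locus of $\sigma_{\cU,N}$. As $N$ is stable, a non-zero homomorphism from a semistable representation of dimension vector $\bd$ to $N$ is an isomorphism. So $D$ has the same points as $\pi^{-1}(x_0)$, and the kernel is one-dimensional at each of them.

The kernel of $\sigma_{\cU,N}|_D$ is therefore a line subbundle $\mathcal{L}$, and it gives an isomorphism $\cU|_D\otimes\mathcal{L}\cong N\otimes\cO_D$. Hence $D$ is a closed substack of $\pi^{-1}(x_0)$. The latter is reduced, so the two are equal. The same argument applies to $\sigma_{N,\cU}$.

The codimension of $D$ is $1-\langle\bd,\bd\rangle$, which is the expected codimension. The Thom--Porteous formula \cite[Theorem 14.4]{Fu}, applied on the approximations \eqref{eq:approximation}, gives both expressions for $\mathrm{P}_\bd$.

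The inclusion $\iota$ of the smooth point $x_0$ is a regular embedding. So $\omega=\iota_*\iota^!$ is an operational class with $\omega\cap[X]=[x_0]$. As $\pi$ is flat near $x_0$, we have $\pi^*\omega=\mathrm{P}_\bd$. We conclude by \eqref{eq:projection}.
\end{proof}

Now let $\bd\in\Lambda$ be arbitrary, and choose $\be^1,\dots,\be^r$ as in Lemma~\ref{lem:generic}. The morphism $\oplus\colon\prod_sX_{\be^s}\to X$ is finite and surjective. In characteristic zero, its degree is the number of permutations of the positive-dimensional factors which preserve their dimension vectors.

Let $f\colon\mathcal{F}\to\cM$ be the projective surjection induced by the incidence variety, and let $\cU^1,\dots,\cU^r$ be the universal subquotients on $\mathcal{F}$. The pushforward $f_*$ is given by the shuffle product of \cite{FR}. The class $\ell=\sum_{s,i}s\,\mathrm{c}_1(\cU_i^s)$ is $f$-ample, and the general fibre of $f$ has dimension $n=\sum_{s<t}\langle\be^s,\be^t\rangle$. So $f_*\ell^n$ is a positive number.

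\begin{proposition}\label{prop:point-general}
The class $[\pt_X]$ is the image under $\oplus_*$ of the exterior product of the classes $\mathrm{P}_{\be^s}\cap_{\eps^s}[X_{\be^s}]$, for any weightings $\eps^s$. If $Q$ is acyclic, then there is a unique $\omega\in\CH^{\dim X}(X)$ with $\omega\cap[X]=[\pt_X]$, and
\[
\pi^*\omega=\frac{\deg\oplus}{f_*\ell^n}\;f_*\Bigl(\ell^n\prod_{s=1}^r\mathrm{P}_{\be^s}(\cU^s)\Bigr).
\]
\end{proposition}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:point} and Proposition~\ref{prop:basic}(4). Existence and uniqueness of $\omega$ follow from Theorem~\ref{thm:chow}(2).

The product $\prod_sX_{\be^s}$ is a moduli space for the disjoint union of $r$ copies of $Q$, so uniqueness holds there as well. Comparing degrees, $\oplus^*\omega$ is $\deg\oplus$ times the exterior product of the operational point classes of the factors. Hence $f^*\pi^*\omega=(\deg\oplus)\prod_s\mathrm{P}_{\be^s}(\cU^s)$. Multiply by $\ell^n$ and apply the projection formula.
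\end{proof}

\subsection{The Todd class}\label{ss:todd}

Let $\tau\colon\mathrm{G}_0\to\CH_\bullet$ be the Riemann--Roch transformation, so that $\td_X=\tau[\cO_X]$. It commutes with proper pushforward and with exterior products, and on a smooth variety it is the Chern character multiplied by the Todd class \cite[\S18.3]{Fu}.

Let $\eps$ be a weighting for $\ba\in\Lambda$. By \eqref{eq:tangent}, the Todd class of $Y_\eps$ is $\Td_\ba\cdot\td(\cT)$. Since $\ch(\lambda_{-1}\cT^\vee)\td(\cT)=\ctop(\cT)$, we obtain
\begin{equation}\label{eq:rr}
\tau(y_\eps(V))=\ba!\,\bigl(\ch(V)\Td_\ba\bigr)\cap_\eps[X_\ba]
\end{equation}
for all $V\in K_\ba$ of degree zero. This gives a formula which needs no hypothesis on $\bd$.

\begin{proposition}\label{prop:todd-general}
For every $\bd\in\Lambda$ and every weighting $\eps$,
\[
\td_X=\sum_{\text{types }(S_1,\dots,S_r)}\frac{\ba^1!\cdots\ba^r!}{\bd!}\;\oplus_*\Bigl(\Bigl(\ch\bigl([\Gamma_{\ba^1,\dots,\ba^r}]_0\bigr)\prod_{s=1}^r\Td_{\ba^s}\Bigr)\cap_\eps[X_{\ba^1}\times\dots\times X_{\ba^r}]\Bigr).
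\]
Here $\ba^s=\ba(S_s)$, and the cap product is taken factor by factor with the weightings $\eps|_{S_s}$. The term with $r=1$ is $\Td_\bd\cap_\eps[X]$.
\end{proposition}

\begin{proof}
Evaluate \eqref{eq:recursion} at $1$, use $\delta_\bd(1)=[\cO_X]$, and apply $\tau$ and \eqref{eq:rr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:todd}]
If $\bd$ is stable, then the terms with $r\ge2$ in Proposition~\ref{prop:todd-general} vanish by Proposition~\ref{prop:vanishing}. This proves \eqref{eq:todd}.

Suppose that $\bd$ is not stable. The top-dimensional component of $\td_X$ is $[X]\ne0$. If $\bd$ is not elementary, then the right-hand side of \eqref{eq:todd} is zero for the weighting from Lemma~\ref{lem:empty}.

Otherwise $\bd$ is a sum of $r\ge2$ proportional stable vectors $\be^s$, and $\langle\bd,\bd\rangle\ge0$. The right-hand side of \eqref{eq:todd} lives in dimensions at most $1-\langle\bd,\bd\rangle$. If $\langle\bd,\bd\rangle>0$, then all $\langle\be^s,\be^s\rangle$ equal $1$, and this bound is $1-r^2<0$. If $\langle\bd,\bd\rangle=0$, then the bound is $1$. But then each $X_{\be^s}$ is a curve, so $\dim X\ge r\ge2$ by Proposition~\ref{prop:basic}(2). In both cases \eqref{eq:todd} fails.
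\end{proof}

\subsection{Integrals}

To evaluate \eqref{eq:cap} in practice we use a version of the abelianisation formula of Ellingsrud--Str\o mme and Martin \cite{ES89,Ma}. Let $Q$ be acyclic, and shift $\eps$ so that it has sum zero.

Let $Q^\ab$ be the quiver with vertex set $I_\bd$ and one arrow $(i,l)\to(j,l')$ for each arrow $i\to j$ and all $l,l'$. Put $\zeta_{i,l}=c\theta_i+\eps_{i,l}$ with $c\gg0$. Let $Y^\ab$ be the moduli space of $\zeta$-stable representations of $Q^\ab$ of dimension vector $(1,\dots,1)$. It is a smooth projective toric variety, possibly empty. On it we read $\xi_{i,l}$ as the first Chern class of the universal line bundle at $(i,l)$.

\begin{proposition}\label{prop:toric}
Let $\alpha$ be a polynomial in the Chern classes of the $\cU_i$ which is invariant under twisting. Then
\[
\int_X\alpha\cap_\eps[X]=\frac1{\bd!}\int_{Y^\ab}\alpha\prod_{i\in Q_0}\prod_{l\ne l'}(\xi_{i,l}-\xi_{i,l'}).
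\]
\end{proposition}

\begin{proof}
The space $Y_\eps$ for the parameter $\theta$ is the space $Y_\zeta$ for the parameter $0$. So we use the parameter $0$ for both $Q$ and $Q^\ab$. All spaces $X_\ba$ are then points.

For $S\subset I_\bd$ and $\ba=\ba(S)$, regard $K_\ba$ as a ring of symmetric Laurent polynomials in variables $x_{i,l}$ indexed by $S$. Let $\Delta_S$ be the product of the factors $1-x_{i,l}/x_{i,l'}$ over all ordered pairs of distinct elements $(i,l),(i,l')\in S$. The Weyl integration formula gives
\[
\ba!\,\delta_\ba(V)=\delta_S^\ab(V\Delta_S).
\]
This holds in any characteristic. Indeed, the centre of $G_\ba$ has finite-dimensional weight spaces on $k[R_\ba]$, and Euler characteristics of $G_\ba$-cohomology can be computed on the basis of dual Weyl modules.

By \eqref{eq:gamma} we have $\Gamma\cdot\Delta_{S_1}\cdots\Delta_{S_r}=\Gamma^\ab\cdot\Delta_S$ for every ordered partition of $S$. So the functionals $V\mapsto y_S(V)$ and $V\mapsto y_S^\ab(V\Delta_S)$ satisfy the same recursion \eqref{eq:recursion}, and they agree by induction on $S$.

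For $S=I_\bd$, Hirzebruch--Riemann--Roch turns this equality into the asserted formula for $\alpha=\ch(V)\Td_\bd$, with $V$ of degree zero. Up to any given degree, these classes span the polynomials which are invariant under twisting.
\end{proof}

\section{On Kronecker moduli}\label{s:kronecker}

Let $Q$ have $m\ge3$ arrows $1\to2$, and take $\theta=(1,-1)$ and $\bd=(2,2)$. Since $\langle(1,1),(1,1)\rangle=2-m<0$, a general representation has no subrepresentation of dimension vector $(1,1)$. So $\bd$ is stable, and $X$ has dimension $n=4m-7$. Put
\[
h=\mathrm{c}_1(\cU_2)-\mathrm{c}_1(\cU_1),\qquad x=\xi_{2,1}-\xi_{1,1}=\tfrac h2+u,\qquad y=\xi_{2,2}-\xi_{1,1}=\tfrac h2+v.
\]
The Chern roots of $\cU_1^\vee\otimes\cU_2$ are $\frac h2\pm u$ and $\frac h2\pm v$. The non-zero Chern roots of the $\cU_i^\vee\otimes\cU_i$ are $\pm u\pm v$. Therefore
\[
\Td_\bd=1+mh+\Bigl(\frac{m^2}2-\frac m{24}\Bigr)h^2-\frac{m-2}{12}(u^2+v^2)+\cdots.
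\]

For the decomposition $(1,1)+(1,1)$, the derivation in \eqref{eq:balanced} acts on $\QQ[h,u,v]$ as $\partial/\partial v$, and the relations are $x^m=(h-x)^m=0$. Permuting Chern roots exchanges $u$ and $v$. So Theorem~\ref{thm:chow} gives $\CH^j(X)=\QQ h^j$ and $\CH_j(X)\cong\QQ$ for $0\le j\le m$. In particular, $\Td_\bd$ is not pulled back from $X$.

\begin{proposition}\label{prop:kronecker}
We have
\[
\int_Xh^n=\binom{2m-2}{m-1}^2\frac{m-1}{8(2m-3)^2(2m-5)},\qquad
\frac{\int_Xh^{n-2}\cap\td_X}{\int_Xh^n}=\frac{m^2}2-\frac m{24}+\frac{m-2}{8(2m-7)}.
\]
\end{proposition}

\begin{proof}
Choose $\eps$ close to $(2,-2)$ at the vertex $1$ and close to $(1,-1)$ at the vertex $2$. A representation of $Q^\ab$ is then stable if and only if $(1,1)$ has a non-zero map to each sink, and $(1,2)$ has a non-zero map to some sink. So $Y^\ab$ is a $\PP^{2m-1}$-bundle over $\PP^{m-1}\times\PP^{m-1}$, with Chow ring
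\[
\QQ[h,x,y]/\bigl(x^m,\ y^m,\ (h-x)^m(h-y)^m\bigr).
\]
The integral of a form $\Phi(h,x,y)$ of top degree is the coefficient of $x^{m-1}y^{m-1}$ in $\Phi(1,x,y)(1-x)^{-m}(1-y)^{-m}$. Hence a monomial $h^cu^{2i}v^{2j}$ of top degree integrates to $\nu_i\nu_j$, where
\[
\nu_j=\operatorname{Res}_{x=0}\frac{(x-\frac12)^{2j}}{x^m(1-x)^m}\,\mathrm{d}x,\qquad
\nu_0=\binom{2m-2}{m-1},\qquad
\nu_{j+1}=-\frac{2j+1}{4(2m-2j-3)}\,\nu_j.
\]
The recursion holds because the derivative of $(x-\frac12)^{2j+1}(x(1-x))^{1-m}$ has no residue.

The product of the roots in Proposition~\ref{prop:toric} is $(u^2-v^2)^2$. So $\int_Xh^n=\frac12(\nu_0\nu_2-\nu_1^2)$, which is the first formula. Likewise,
\[
\int_Xh^{n-2}(u^2+v^2)\cap_\eps[X]=\tfrac12(\nu_0\nu_3-\nu_1\nu_2)=-\frac3{2(2m-7)}\int_Xh^n.
\]
The second formula now follows from Theorem~\ref{thm:todd}.
\end{proof}

\begin{remark}
In characteristic zero the first two cases can be checked independently. The group $\mathrm{SL}_2\times\mathrm{SL}_2$ acts on $2\times2$ matrices through $\mathrm{SO}_4$, whose invariants are classical.

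For $m=3$ one finds $X\cong\PP^5$. Proposition~\ref{prop:kronecker} gives the values $1$ and $17/4$, and indeed $\td_2(\PP^5)=\frac{17}4h^2$.

For $m=4$ the variety $X$ is the double cover of $\PP^9$ branched along the determinant of a symmetric $4\times4$ matrix, and it is singular. Its Hilbert polynomial is
\[
\binom{t+9}9+\binom{t+7}9=2\Bigl(\frac{t^9}{9!}+4\,\frac{t^8}{8!}+\frac{97}{12}\,\frac{t^7}{7!}+\cdots\Bigr),
\]
in agreement with the values $2$ and $97/12$ given by Proposition~\ref{prop:kronecker}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BF} P.~Belmans and H.~Franzen, \emph{On Chow rings of quiver moduli}, arXiv:2307.01711.
\bibitem{BK} C.~Bu and Y.-H.~Kiem, \emph{Generalized intersection pairings on moduli spaces of vector bundles over a curve}, arXiv:2511.14647.
\bibitem{dJ} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).
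\bibitem{Do} S.~Donkin, \emph{Polynomial invariants of representations of quivers}, Comment. Math. Helv. 69 (1994).
\bibitem{EG} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).
\bibitem{EdS} D.~Edidin and M.~Satriano, \emph{Towards an intersection Chow cohomology theory for GIT quotients}, arXiv:1707.05890.
\bibitem{ES89} G.~Ellingsrud and S.~A.~Str\o mme, \emph{On the Chow ring of a geometric quotient}, Ann. of Math. 130 (1989).
\bibitem{ES93} G.~Ellingsrud and S.~A.~Str\o mme, \emph{Towards the Chow ring of the Hilbert scheme of $\PP^2$}, J. Reine Angew. Math. 441 (1993).
\bibitem{ER} J.~Engel and M.~Reineke, \emph{Smooth models of quiver moduli}, Math. Z. 262 (2009).
\bibitem{FT} C.~Felisetti and O.~Trapeznikova, \emph{Intersection theory on singular moduli spaces of vector bundles: a parabolic approach}, arXiv:2603.01946.
\bibitem{Fr} H.~Franzen, \emph{Chow rings of fine quiver moduli are tautologically presented}, Math. Z. 279 (2015).
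\bibitem{FR} H.~Franzen and M.~Reineke, \emph{Semistable Chow--Hall algebras of quivers and quantized Donaldson--Thomas invariants}, Algebra Number Theory 12 (2018).
\bibitem{Fu} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.
\bibitem{FMSS} W.~Fulton, R.~MacPherson, F.~Sottile and B.~Sturmfels, \emph{Intersection theory on spherical varieties}, J. Algebraic Geom. 4 (1995).
\bibitem{HL} D.~Halpern-Leistner, \emph{Remarks on $\Theta$-stratifications and derived categories}, arXiv:1502.03083.
\bibitem{Ja} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.
\bibitem{JKKW} L.~Jeffrey, Y.-H.~Kiem, F.~Kirwan and J.~Woolf, \emph{Intersection pairings on singular moduli spaces of bundles over a Riemann surface and their partial desingularisations}, arXiv:math/0505362.
\bibitem{Jo} D.~Joyce, \emph{Enumerative invariants and wall-crossing formulae in abelian categories}, arXiv:2111.04694.
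\bibitem{KM} I.~Karpov and M.~Moreira, \emph{Generalized K-theoretic invariants and wall-crossing via non-abelian localization}, arXiv:2512.22360.
\bibitem{Kim} S.~Kimura, \emph{Fractional intersection and bivariant theory}, Comm. Algebra 20 (1992).
\bibitem{Ki} A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994).
\bibitem{KW} A.~D.~King and C.~H.~Walter, \emph{On Chow rings of fine moduli spaces of modules}, J. Reine Angew. Math. 461 (1995).
\bibitem{La} S.~G.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975).
\bibitem{Ma} S.~Martin, \emph{Symplectic quotients by a nonabelian group and by its maximal torus}, arXiv:math/0001002.
\bibitem{MS} E.~Meinrenken and R.~Sjamaar, \emph{Singular reduction and quantization}, Topology 38 (1999).
\bibitem{Re} M.~Reineke, \emph{Moduli of representations of quivers}, in: Trends in representation theory of algebras and related topics, Eur. Math. Soc., 2008.
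\bibitem{Sc} A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).
\bibitem{Te} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).
\bibitem{TW} C.~Teleman and C.~Woodward, \emph{The index formula for the moduli of $G$-bundles on a curve}, Ann. of Math. 170 (2009).
\end{thebibliography}

\end{document}
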